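\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\numberwithin{equation}{section}

\newcommand{\s}{{\sf S}}
\newcommand{\A}{{\sf A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Free summands of tensor powers]{Free summands of tensor powers for symmetric and alternating groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
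Let $G$ be a symmetric or alternating group of degree $n$ and let $V$ be an irreducible $G$-module in characteristic $p$ of dimension larger than 1, labelled by a partition with $h$ rows. By dimension, $V^{\otimes N}$ has no free summand if $N<\log|G|/\log\dim V$. We prove that a free summand appears once $N$ exceeds this bound by a factor $C_p(1+(\log h)^2/\log n)$. The trivial bound is thus of the correct order for $h\leq\exp\sqrt{\log n}$. We show the same when $h$ is of order $\sqrt n$ and when $V$ has small depth. In these ranges this gives a modular version of the theorem of Liebeck--Shalev--Tiep and Sellke on McKay graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p$, let $n\geq 5$ and let $G$ be the symmetric group $\s_n$ or the alternating group $\A_n$. Products of two irreducible $FG$-modules of dimension larger than 1 are hardly ever irreducible. The list of exceptions was completed by Morotti \cite{Mor}, the last case being that of basic spin modules in characteristic 2. This leaves the quantitative question of how fast tensor products grow. In particular one may ask how many factors are needed before every representation of $G$ appears.

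For an irreducible $FG$-module $V$ of dimension larger than 1 let $N(V)$ be the smallest $N$ such that $V^{\otimes N}$ has a direct summand isomorphic to $FG$. All higher powers then have such a summand too. Comparing dimensions gives
\[N(V)\geq R(V):=\frac{\log|G|}{\log\dim V}.\]

In characteristic 0 it was conjectured in \cite{LST1}, and proved by Liebeck, Shalev and Tiep \cite{LST2} and by Sellke \cite{Se}, that a bounded multiple of $R(V)$ factors is enough to obtain every irreducible module. Much more is known for special modules: see \cite{HR} for tensor cubes, and \cite{OA1,OA2} for the recent proofs of the Saxl and tensor square conjectures.

In positive characteristic neither the characters nor the dimensions of the irreducible modules are known, and these arguments do not apply. The general theorem of Bryant and Kov\'acs \cite{BrKo} gives $N(V)\leq|G|$. Tensor powers for $n=p$ are studied in \cite{KL}, and projective summands of the square of the staircase module in characteristic 2 in \cite{BBS}. We know of no earlier result comparing $N(V)$ with $R(V)$ for general $V$.

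From now on $p>0$. For a $p$-regular partition $\la$ of $n$ let $D^\la$ be the corresponding irreducible $F\s_n$-module and $h(\la)$ the number of rows of $\la$. Our main result is the following.

\begin{theor}\label{MT}
For every prime $p$ there is a constant $C_p$ with the following property. Let $n\geq 5$, let $G\in\{\s_n,\A_n\}$ and let $V$ be a composition factor of $D^\la\da_G$ of dimension larger than 1. Then
\[R(V)\leq N(V)\leq C_p\left(1+\frac{(\log h(\la))^2}{\log n}\right)R(V).\]
\end{theor}

Define the \emph{depth} $d(V)$ to be the smallest $d$ such that $\A_{n-d}$ fixes a non-zero vector of $V$. Together with two further bounds, Theorem \ref{MT} determines the order of magnitude of $N(V)$ in three ranges.

\begin{theor}\label{T2}
Let $G$, $\la$ and $V$ be as in Theorem \ref{MT} and let $\eps>0$. There are a constant $C_p$ depending only on $p$ and an absolute constant $C$ such that:
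\begin{enumerate}[{\rm (i)}]
\item if $h(\la)\leq\exp\sqrt{\log n}$ then $N(V)\leq C_pR(V)$,
\item if $h(\la)\geq\eps\sqrt n$ then $N(V)\leq C_p/\eps^2$,
\item if $d(V)\leq n^{1-\eps}$ then $N(V)\leq CR(V)/\eps$.
\end{enumerate}
\end{theor}

For example, $N(V)$ is of order $\log n$ for the basic spin modules considered in \cite{Mor}. For a sufficiently small fixed $\eps$, case (ii) covers almost all $p$-regular partitions. Indeed, for large $n$ there are at most $e^{\sqrt n/2}$ partitions with fewer than $\eps\sqrt n$ rows, and at least $e^{\sqrt n}$ partitions into distinct parts.

If $V^{\otimes N}$ has a free summand then so has $U\otimes V^{\otimes N}$ for any module $U\neq0$. So $N(V)$ bounds the diameter of the modular McKay graph of $V$. This graph has the irreducible modules as vertices, with an arrow from $U$ to each composition factor of $U\otimes V$.

We do not obtain $N(V)\leq C_pR(V)$ for all $V$. Outside the ranges of Theorem \ref{T2} the two bounds in Theorem \ref{MT} can differ by a factor of order $\log n$, and we leave open whether this factor can be removed.

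Section \ref{s2} fixes notation. In Section \ref{s3} we use tilting modules to show that the restrictions of a large irreducible module contain a long initial part of an infinite inductive system. In Section \ref{s4} we show that the number of rows grows exponentially when such systems are tensored. Sections \ref{s5} and \ref{s6} turn this information into free summands, by constructing matrix coefficients with small support. The two theorems are proved in Sections \ref{s7} and \ref{s8}.

\section{Notation and basic results}\label{s2}

Logarithms are natural. The symbol $C$ denotes absolute constants and $C_p$ constants depending only on $p$; their values may change from line to line. We refer to \cite{J,JK} for the Specht modules $S^\la$, the permutation modules $M^\la$ and the dominance order $\unrhd$. Every composition factor of $M^\la$ has the form $D^\mu$ with $\mu\unrhd\la$, and $D^\la$ occurs if $\la$ is $p$-regular. The points permuted by a symmetric group are called letters.

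For a partition $\la$ and $h\geq 1$ put $\tau_h(\la):=\la_h+\la_{h+1}+\ldots$. If $\mu\unrhd\la$ then $\tau_h(\mu)\leq\tau_h(\la)$. The \emph{height} $\hgt(X)$ of a non-zero $F\s_m$-module $X$ is the largest value of $h(\al)$ for which $D^\al$ is a composition factor of $X$.

\begin{lemma}\label{Lht}
Let $X$ and $Y$ be non-zero $F\s_m$-modules and $l\leq m$. Then $\hgt(X\da_{\s_l})\leq\hgt(X)$ and $\hgt(X\otimes Y)\leq\hgt(X)\hgt(Y)$. In particular $\hgt(X\otimes\sgn)\leq p\,\hgt(X)$.
\end{lemma}

\begin{proof}
The module $(F^H)^{\otimes m}$ is a direct sum of the modules $M^\la$ with $h(\la)\leq H$, each occurring at least once. So $\hgt(X)\leq H$ if and only if all composition factors of $X$ occur in $(F^H)^{\otimes m}$. This gives the first two statements. The last follows as $\sgn$ is labelled by the regularisation of $(1^m)$, which has fewer than $p$ rows.
\end{proof}

Let $\ga_k$ be the smallest $p$-regular partition with $k$ rows, so that its $i$-th row from the bottom has length $\lceil i/(p-1)\rceil$. Put $g_k:=|\ga_k|$. Then
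\begin{equation}\label{Eg}
k^2/(2p)\leq g_k\leq k^2\qquad\text{and}\qquad g_{k+1}\leq 3g_k.
\end{equation}
The hook lengths in the first column of $\ga_k$ are the first $k$ positive integers not divisible by $p$. Hence $\ga_k$ is a $p$-core and $D^{\ga_k}=S^{\ga_k}$. All hook lengths are at most $2k$, so $\dim S^{\ga_k}\geq(g_k/(2ek))^{g_k}$. Thus
\begin{equation}\label{Edim}
\dim S^{\ga_k}\geq k^{g_k/2}\qquad\text{for }k\geq h_0:=(11p)^2.
\end{equation}

We fix a subgroup $\Sigma\cong\s_{n-2}$ of $G$. If $G=\s_n$ it is the usual one. If $G=\A_n$ it is obtained from the usual one by multiplying the odd permutations by $(n-1,n)$.

\begin{lemma}\label{Lnorm}
Let $G$, $\la$ and $V$ be as in Theorem \ref{MT} and put $d:=d(V)$. Then $1\leq d\leq n-2$ and $\dim V\leq 2n^d$. Furthermore one of $D^\la$ and $D^\la\otimes\sgn$ is isomorphic to $D^\nu$ with $\tau_2(\nu)\leq d$.
\end{lemma}

\begin{proof}
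The bounds on $d$ are clear. The module $V$ is a quotient of $F\ua_{\A_{n-d}}^G$. If $G=\A_n$ this is the restriction of $M^{(n-d,1^d)}$. If $G=\s_n$ it has a filtration with factors $M^{(n-d,1^d)}$ and $M^{(n-d,1^d)}\otimes\sgn$. The lemma follows, using Clifford theory in the first case.
\end{proof}

Tensoring with $\sgn$ does not change $N(V)$, $R(V)$ or $d(V)$. So by Lemmas \ref{Lht} and \ref{Lnorm} we may assume that $\tau_2(\la)\leq d(V)$, at the cost of changing $h(\la)$ by a factor of at most $p$. We then say that $\la$ is \emph{normalised}.

\section{Branching results}\label{s3}

For $p=2$ the node removal in the next proof is the one used in \cite[Lemma 4.2]{Mor}.

\begin{lemma}\label{Lcore}
If $\hgt(X)\geq k$ then $S^{\ga_k}$ is a composition factor of $X\da_{\s_{g_k}}$.
\end{lemma}

\begin{proof}
Let $\la=(l_1^{a_1},l_2^{a_2},\ldots)$ be $p$-regular, with $l_1>l_2>\ldots$. Let $A$ be the highest removable node for which $\la\setminus A$ is $p$-regular. Say that it lies in a row of length $l_j$ and has residue $i$.

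For $2\leq b\leq j$ we have $l_b=l_{b-1}-1$ and $a_b=p-1$. So the first $j$ removable nodes all have residue $i$, and the addable nodes above $A$ have residues of the form $i+a_b\neq i$. Thus $A$ is normal. By \cite[Theorem 11.2.10]{K} it follows that $D^{\la\setminus A}$ is a composition factor of the restriction of $D^\la$.

Removing $A$ decreases the number of rows only if $\la=\ga_{h(\la)}$. Repeating the process we therefore meet $\ga_k$ for each $k\leq h(\la)$.
\end{proof}

\begin{lemma}\label{Ltail}
Let $\la$ be a $p$-regular partition of $n$.
\begin{enumerate}[{\rm (i)}]
\item If $D^{\al^1}\boxtimes\ldots\boxtimes D^{\al^r}$ is a composition factor of the restriction of $D^\la$ to $\s_{|\al^1|}\times\ldots\times\s_{|\al^r|}$, then $\sum_i\tau_h(\al^i)\leq\tau_h(\la)$ for all $h$.
\item If $D^\al$ is a composition factor of $D^\la\da_{\s_m}$, then $D^\la\da_{\s_m\times\s_{n-m}}$ has a composition factor $D^\al\boxtimes D^\nu$ with $\tau_h(\nu)\geq\tau_h(\la)-m$ for all $h$.
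\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restriction of $M^\la$ is a direct sum of modules $M^{\be^1}\boxtimes\ldots\boxtimes M^{\be^r}$, where the $\be^i$ are compositions with $\sum_i\be^i_j\leq\la_j$ for all $j$. If $D^{\al^i}$ occurs in $M^{\be^i}$ then $\tau_h(\al^i)\leq\sum_{j\geq h}\be^i_j$.

(ii) Let $e\in F\s_m$ be a primitive idempotent with $eD^\al\neq0$. Then $eD^\la$ is a non-zero $\s_{n-m}$-submodule of $D^\la$. Let $D^\nu$ be an irreducible submodule of it. Then $D^\al\boxtimes D^\nu$ is a composition factor of $D^\la\da_{\s_m\times\s_{n-m}}$. By Frobenius reciprocity $D^\la$ is a quotient of $D^\nu\ua^{\s_n}$, so it occurs in $M^{(\nu,1^m)}$. Hence $\tau_h(\la)\leq\tau_h(\nu)+m$.
\end{proof}

For $k\geq1$ let $\Phi_k$ be the set of all $p$-regular partitions $\al$ such that $D^\al$ is a composition factor of $D^{\ga_k+(a^k)}\da_{\s_{|\al|}}$ for some $a\geq0$. This set is closed under taking composition factors of restrictions. It is an inductive system in the sense of \cite{BaK}; see \cite{Co} for other uses of tilting modules in the study of such systems. The next lemma bounds the value of $a$ which is needed.

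\begin{lemma}\label{Ltilt}
Let $\al\in\Phi_k$ with $|\al|=m$. If $\mu$ is $p$-regular with $h(\mu)=k$ and $\mu_k>m$, then $D^\al$ is a composition factor of $D^\mu\da_{\s_m}$.
\end{lemma}

\begin{proof}
Let $E$ be the natural module of $\GL_k(F)$ and $T(\nu)$ the indecomposable tilting module with highest weight $\nu\in\Z^k$. Write $X\mid Y$ if $X$ is a direct summand of $Y$. We use the following standard facts, see \cite{BK,D,Ma}.
\begin{itemize}
\item Tensor products of tilting modules are tilting, $T(\nu)\otimes\det\cong T(\nu+(1^k))$ and $T(\nu)^*\cong T(-\nu_k,\ldots,-\nu_1)$.
\item The indecomposable summands of $E^{\otimes r}$ are the $T(\nu)$ with $\nu$ a $p$-regular partition of $r$ with at most $k$ rows.
\item For two such partitions $\be$ and $\nu$, the multiplicity of $T(\nu)$ as a summand of $T(\be)\otimes E^{\otimes(|\nu|-|\be|)}$ is $[D^\nu\da_{\s_{|\be|}}:D^\be]$.
\end{itemize}

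Call a dominant weight \emph{good} if no $p$ of its $k$ coordinates are equal. If $\nu$ is good then all indecomposable summands of $T(\nu)\otimes E$ have good highest weights. Indeed, after twisting by a power of $\det$ we may assume that $\nu_k\geq1$, and then these highest weights are $p$-regular partitions with $k$ non-zero parts. By duality the same holds for $T(\nu)\otimes E^*$.

Put $T:=T(\ga_k)$. Since $\al\in\Phi_k$ we have $h(\al)\leq k$ and $T\mid T(\al)\otimes Y$ for some module $Y$ of the form $E^{\otimes r}\otimes\det^{-a}$. Consider the map
\[T(\al)\otimes T(\al)^*\otimes X\longrightarrow X\]
given by evaluation on the first two factors. It is a split surjection for $X=T(\al)$, hence for $X=T(\al)\otimes Y$, and hence by naturality for $X=T$. As $T(\al)^*\mid(E^*)^{\otimes m}$, we obtain
\[T\otimes{\det}^m\mid T(\al)\otimes Y',\qquad\text{where }Y':=(E^*\otimes\det)^{\otimes m}\otimes T.\]
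The module $Y'$ is a polynomial tilting module whose indecomposable summands have good highest weights. So each of them is a summand of a tensor power of $E$. By the Krull--Schmidt theorem $T\otimes\det^m\mid T(\al)\otimes E^{\otimes r'}$ for some $r'$.

Finally $\mu-(m^k)$ is $p$-regular with $k$ rows. So $T(\mu-(m^k))\mid T\otimes E^{\otimes r''}$ for some $r''$, by Lemma \ref{Lcore}. Twisting by $\det^m$ gives $T(\mu)\mid T(\al)\otimes E^{\otimes(r'+r'')}$, as required.
\end{proof}

\begin{lemma}\label{Lfind}
Let $\la$ be $p$-regular with $h(\la)\leq H$ and $\tau_h(\la)>mH^3$. Then there exists $k\geq h$ such that $D^\al$ is a composition factor of $D^\la\da_{\s_m}$ for every $\al\in\Phi_k$ with $|\al|=m$.
\end{lemma}

\begin{proof}
Put $\la^0:=\la$. Given $\la^i$, put $k_i:=h(\la^i)$ and let $\la^{i+1}$ be the partition $\nu$ obtained by applying Lemma \ref{Ltail}(ii) to $\la^i$ and $\ga_{k_i}$. This is possible by Lemma \ref{Lcore}.

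The $k_i$ are weakly decreasing and each step lowers $\tau_h$ by at most $H^2$. So $h\leq k_i\leq H$ for $0\leq i\leq mH$, and some value $k$ is taken $m+1$ times in a row. If $\mu$ is the first of the corresponding partitions $\la^i$, then $h(\mu)=k$ and a restriction of $D^\mu$ has the composition factor $(S^{\ga_k})^{\boxtimes(m+1)}$. By Lemma \ref{Ltail}(i) we have $\mu_k=\tau_k(\mu)>m$. Now apply Lemma \ref{Ltilt}.
\end{proof}

\section{Heights of tensor products}\label{s4}

We now prove a lower bound for heights of tensor products. The proof compares two actions on a rectangular array of letters. It is modelled on the comparison of lengths of tensor powers with vanishing of alternating powers in symmetric tensor categories, see \cite{CEO}. The array is very large, which is why we need the infinite systems $\Phi_k$.

\begin{theor}\label{Tgrowth}
Let $h\geq h_0$, let $k_1,\ldots,k_t\geq h$ and let $K$ be a positive integer with $K\leq h^{t/4}$. Then there exist $\al^i\in\Phi_{k_i}$ with $|\al^i|=g_K$ such that $S^{\ga_K}$ is a composition factor of $D^{\al^1}\otimes\ldots\otimes D^{\al^t}$.
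\end{theor}

\begin{proof}
Suppose not. As each $\Phi_{k_i}$ is closed under restriction, Lemma \ref{Lcore} shows that
\begin{equation}\label{Esmall}
\hgt(D^{\be^1}\otimes\ldots\otimes D^{\be^t})<K
\end{equation}
whenever $\be^i\in\Phi_{k_i}$ are partitions of the same number.

Put $g:=g_h$, $Z:=S^{\ga_h}$, $z:=\dim Z$ and $r:=z^t$. Let $W_i$ be the irreducible module labelled by $\ga_{k_i}+((rg)^{k_i})$. By repeated use of Lemmas \ref{Lcore} and \ref{Ltail}(ii), the restriction of $W_i$ to $(\s_g)^r$ has the composition factor $Z^{\boxtimes r}$.

Arrange the $rg$ letters involved in an array with $r$ rows and $g$ columns, the factors of $(\s_g)^r$ acting on the rows. Let $\s_r$ act on $W_i$ by permuting the rows, and consider the $\s_r$-module $W:=W_1\otimes\ldots\otimes W_t$.

The group $\s_r$ is the diagonal subgroup of the product $(\s_r)^g$ of the symmetric groups on the columns. Each composition factor of $W_i$ for $(\s_r)^g$ is an outer product of $g$ modules labelled by elements of $\Phi_{k_i}$. So every composition factor of $W$ occurs in a tensor product of $g$ modules as in \eqref{Esmall}. By Lemma \ref{Lht}, $\hgt(W)<K^g$.

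On the other hand choose orthogonal idempotents $e_1,\ldots,e_z\in F\s_g$, none of which annihilates $Z$. Index the rows by the tuples $u\in\{1,\ldots,z\}^t$. Let $f$ be the operator on $W$ which, for all $i$ and $u$, applies $e_{u_i}$ to the row $u$ in the factor $W_i$. Then $f$ is a non-zero idempotent.

Different rows carry different tuples, so the $r!$ conjugates of $f$ under $\s_r$ are pairwise orthogonal. Hence any non-zero vector of $fW$ generates a free $F\s_r$-module, and every irreducible $F\s_r$-module occurs in $W$. By \eqref{Eg} this gives $\hgt(W)\geq\lfloor\sqrt r\rfloor$.

Using \eqref{Edim} we conclude that $K^g>\sqrt r=z^{t/2}\geq h^{gt/4}$, a contradiction.
\end{proof}

\section{Matrix coefficients}\label{s5}

Let $\Gamma$ be a finite group and $X$ an $F\Gamma$-module. A \emph{coefficient} of $X$ is a function $g\mapsto\xi(gx)$ with $x\in X$ and $\xi\in X^*$; sums of such functions are not allowed. For subgroups $L$ and $L'$ of $\Gamma$ we say that $X$ \emph{reduces $L$ to $L'$} if $X$ has a coefficient which is non-zero at $1$ and vanishes on $L\setminus L'$.

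The product of a coefficient of $X$ and one of $Y$ is a coefficient of $X\otimes Y$. Every coefficient of a subquotient of $X\da_L$ extends to one of $X$. This gives the following rules, which we use freely.
\begin{itemize}
\item If $X$ reduces $L$ to $L'$ and $Y$ reduces $L'$ to $L''$, then $X\otimes Y$ reduces $L$ to $L''$.
\item If $X$ reduces $L$ to $L'$ and $Y$ reduces $L$ to $L''$, then $X\otimes Y$ reduces $L$ to $L'\cap L''$.
\item If a subquotient of $X\da_L$ reduces $L$ to $L\cap L'$, then $X\otimes Y$ reduces $L$ to $L'$ for any $Y\neq0$.
\item If $X$ reduces $\Gamma$ to $L$, then it reduces $\Gamma$ to any conjugate of $L$.
\end{itemize}

The next lemma is in essence the argument of \cite{BrKo}.

\begin{lemma}\label{Lfree}
If $X$ reduces $\Gamma$ to $\{1\}$ then $X$ has a free summand. In particular $N(V)\leq|G|$ for $V$ as in Theorem \ref{MT}.
\end{lemma}

\begin{proof}
If $\xi(gx)\neq0$ only for $g=1$ then the vectors $gx$ are linearly independent. They span a free submodule, which is injective and so a summand. No $g\in G\setminus\{1\}$ acts on $V$ as a scalar, so for each such $g$ some coefficient of $V$ vanishes at $g$ but not at $1$. Now multiply these coefficients.
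\end{proof}

The uniqueness of the common tabloid in the next proof appears in \cite[\S10]{J}, and was applied to staircase tensor squares by Ikenmeyer \cite{I}. Compare also \cite{HR}.

\begin{lemma}\label{Lcube}
Let $\rho=(c,c-1,\ldots,1)$, let $\ga$ be a partition of $m$ containing $\rho$ and let $P$ be a set of $|\rho|$ letters. Then $(S^\ga)^{\otimes3}$ reduces the stabiliser of $P$ in $\s_m$ to the pointwise stabiliser of $P$.
\end{lemma}

\begin{proof}
By \cite{JP} the restriction of $S^\ga$ to the stabiliser of $P$ has a subquotient $S^\rho\boxtimes S^{\ga/\rho}$, where the skew Specht module $S^{\ga/\rho}$ is non-zero. So we may assume that $\ga=\rho$.

Take as letters the nodes $(a,b)$ of $\rho$, and regard $\rho$-tabloids as colourings which use the colour $i$ exactly $c+1-i$ times. There is a polytabloid $x\in S^\rho$ involving exactly those colourings in which every column of length $l$ has the colours $1,\ldots,l$. There is also a polytabloid $y$ with the same property for rows.

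The only colouring involved in both $x$ and $y$ is $T(a,b)=c+2-a-b$. Indeed the colour 1 has to appear once in each row and once in each column, which forces it onto the nodes with $a+b=c+1$. One then continues by induction.

Let $f_1(g)$ and $f_2(g)$ be the coefficients of $T$ in $gx$ and $gy$. Then $f_1f_2$ is supported exactly on the stabiliser $L$ of $T$. So $S^\rho\otimes S^\rho$ reduces $\s_m$ to $L$.

If $g$ preserves every row then $f_2(g)\neq0$, and $g$ fixes $T$ only if $g=1$. So $f_1$ shows that $S^\rho$ reduces the row stabiliser to $\{1\}$. As $L$ is conjugate to the row stabiliser, $S^\rho$ also reduces $L$ to $\{1\}$.
\end{proof}

\section{Reduction results}\label{s6}

In this section $V$ is an irreducible $FG$-module of dimension larger than 1 and $d:=d(V)$. We first show that a fixed power of $V$ reduces $G$ to the stabiliser of a set of size proportional to $d$.

For five distinct letters $s,a,a',q,q'$ consider the $3$-cycles $y=(s,a,a')$ and $w=(s,q,q')$. We call $yw-wy\in FG$ a \emph{basic commutator}.

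\begin{lemma}\label{Lcomm}
If $5(j-1)<d$ and $5j\leq n-2$, then no product of $j$ basic commutators on disjoint sets of letters annihilates $V$.
\end{lemma}

\begin{proof}
All such products are conjugate under $\A_n$, so it is enough to find one which does not annihilate $V$. By induction the image $U$ of a product of $j-1$ of them is non-zero. It is a module for the alternating group on the other $n-5(j-1)$ letters.

Suppose that all basic commutators on these letters annihilate $U$. Each pair $y,w$ generates a perfect group $\A_5$, so all $3$-cycles on these letters act trivially on $U$. Then $d\leq5(j-1)$, a contradiction.
\end{proof}

\begin{lemma}\label{Lset}
Let $n\geq60$ and let $P$ be a set of at most $\lceil d/20\rceil$ letters. Then $V^{\otimes16}$ reduces $G$ to the stabiliser of $P$.
\end{lemma}

\begin{proof}
Put $j:=|P|$. Then $5(j-1)<d$ and $13j+8\leq n$. So outside $P$ we can choose pairwise disjoint sets $Q_1,\ldots,Q_4$ of size $2j+2$ and $A_1(s),A_2(s)$ of size 2, for $s\in P$.

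{\bf Step 1:} for $1\leq i\leq4$ and $1\leq b\leq2$ there is a coefficient $f_{i,b}$ of $V\otimes V$ with $f_{i,b}(1)\neq0$ such that
\begin{equation}\label{Emeet}
f_{i,b}(g)\neq0\ \Longrightarrow\ g(P\cup Q_i)\text{ meets }\{s\}\cup A_b(s)\text{ for all }s\in P.
\end{equation}

Write $Q_i=\{u,v\}\cup\{q_s,q_s':s\in P\}$. Let $w_s:=(s,q_s,q_s')$ and let $y_s$ be a $3$-cycle on $\{s\}\cup A_b(s)$. Irreducible $F\s_n$-modules are self-dual, so $V^*$ is isomorphic to the conjugate $V^\si$ for some $\si\in\{1,(u,v)\}$. Thus $V\otimes V\cong\Hom_F(V^\si,V)$ is the space $\End_F(V)$ with the action $g\cdot\varphi=g\varphi\,(\si g\si)^{-1}$.

Let $\varphi$ be the operator $\prod_sw_s$. It is fixed by the alternating group on the letters outside $P\cup Q_i$. Put $\delta:=\prod_s(y_s-1)\in FG$. By Lemma \ref{Lcomm}
\[\delta\cdot\varphi=\prod_{s\in P}(y_sw_s-w_sy_s)y_s^{-1}\neq0.\]
Choose a linear form $\xi$ which does not vanish on this element and set $f_{i,b}(g):=\xi(\delta g\cdot\varphi)$.

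If $g(P\cup Q_i)$ misses $\{s\}\cup A_b(s)$ then $y_s$ fixes $g\cdot\varphi$. As the factors of $\delta$ commute, $f_{i,b}(g)=0$.

{\bf Step 2:} if none of the eight functions $f_{i,b}$ vanishes at $g$, then $gP=P$.

Let $s\in P\setminus gP$. At least three of the disjoint sets $gQ_i$ do not contain $s$. For each $b$, one of these three also misses the two-element set $A_b(s)$. So by \eqref{Emeet} the set $gP$ meets both $A_1(s)$ and $A_2(s)$.

Hence each of the $j$ disjoint sets $\{s\}\cup A_1(s)\cup A_2(s)$, $s\in P$, contains an element of $gP$, and contains two such elements if $s\notin gP$. Since $|gP|=j$, we get $gP=P$.
\end{proof}

The constant in the next theorem does not depend on $p$. The sets used in its proof form a separating system in the sense of \cite{Ka}.

\begin{theor}\label{Tdepth}
We have $N(V)\leq C\,\dfrac{n\log n}{d\log(en/d)}$.
\end{theor}

\begin{proof}
The fraction is at least 1, so by Lemma \ref{Lfree} we may assume that $n\geq60$. Put $j:=\lceil d/20\rceil$, $q:=\lceil n/j\rceil$ and $r:=\lceil\log n/\log q\rceil$. Number the letters $0,\ldots,n-1$. To the letter with digits $c_0,\ldots,c_{r-1}$ in base $q$ attach the word
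\[(c_0,c_0+c_1,\ldots,c_0+c_{r-1})\in(\Z/q\Z)^r.\]
Different letters get different words. A given coordinate takes a given value on at most $\lceil n/q\rceil\leq j$ letters.

We thus have $qr$ sets of size at most $j$ whose stabilisers intersect trivially. By Lemmas \ref{Lfree} and \ref{Lset}, $N(V)\leq16qr$. Finally $q\leq40n/d$ and $r\leq2\log n/\log q$, while $2\log q\geq\log(en/d)$ because $q\geq\max\{e,n/d\}$.
\end{proof}

The next lemma reduces our problem to finding the modules $S^{\ga_K}$ on a few large sets of letters.

\begin{lemma}\label{Lfinish}
Let $n\geq60$, $K\geq p$, $B\geq1$ and $M:=Bg_K\leq n-2$. Suppose that the restriction of $V^{\otimes N}$ to $(\s_{g_K})^B\times\s_{n-2-M}\leq\Sigma$ has a subquotient
\[(S^{\ga_K}\otimes Y_1)\boxtimes\ldots\boxtimes(S^{\ga_K}\otimes Y_B)\boxtimes Y_0\]
with all $Y_b$ non-zero. Then
\[N(V)\leq C_p\,\frac nM\left(N+\Big(1+\frac Md\Big)\log(2B)\right).\]
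\end{lemma}

\begin{proof}
Call the $B$ sets of $g_K$ letters \emph{segments}. The partition $\ga_K$ contains the staircase $\rho$ with $\lfloor K/p\rfloor$ rows, and $|\rho|\geq g_K/(8p^2)$ by \eqref{Eg}. Mark $|\rho|$ letters in each segment.

Let $L$ be the subgroup of $G$ which fixes $n-1$ and $n$ and stabilises the marked and the unmarked part of every segment. Then $L$ lies in the subgroup of $\Sigma$ in the statement. By Lemma \ref{Lcube}, $V^{\otimes3N}$ reduces $L$ to the pointwise stabiliser of all marked letters.

Label the $2B$ parts by distinct non-zero binary words. This shows that $L$ is the common stabiliser of two singletons and of at most $C\log(2B)$ sets of size at most $M$. Each of the latter is a union of at most $1+20M/d$ sets to which Lemma \ref{Lset} applies. So $V^{\otimes N'}$ reduces $G$ to $L$ for some $N'\leq C(1+M/d)\log(2B)$.

Therefore $V^{\otimes(3N+N')}$ reduces $G$ to the pointwise stabiliser of a set of at least $M/(8p^2)$ letters. All letters can be covered by $\lceil8p^2n/M\rceil$ images of this set under $G$, and Lemma \ref{Lfree} completes the proof.
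\end{proof}

\section{Proof of Theorem \ref{MT}}\label{s7}

By Lemma \ref{Lfree} we may assume that $n\geq60$. We may also assume that $\la$ is normalised. Put $d:=d(V)$, $H:=h(\la)$ and $\Lambda:=\log\dim V$. Since $n\log n\leq2\log|G|$, it is enough to prove that
\begin{equation}\label{Egoal}
N(V)\leq C_p\,n\big(\log n+(\log H)^2\big)/\Lambda.
\end{equation}

{\bf Step 1:} bounding the dimension. An irreducible submodule of $V\da_\Sigma$ has the form $D^\mu$ or $D^\mu\otimes\sgn$, where $D^\mu$ is a composition factor of $D^\la\da_{\s_{n-2}}$. Then $h(\mu)\leq H$, $\tau_2(\mu)\leq d$ and $\dim V\leq n^2\dim M^\mu$. Since $\sum_{i\geq2}i^{-2}\leq1$, the multinomial theorem gives
\[\dim M^\mu\leq\binom{n-2}{\tau_2(\mu)}\prod_{i\geq2}i^{2\mu_i}\leq\Big(\frac{en}d\Big)^d\prod_{i\geq2}i^{2\mu_i}.\]

Put $h_s:=h_0^{2^s}$ and $m_s:=\tau_{h_s}(\mu)$. All sums over $s$ will be taken over those $s\geq0$ with $h_s\leq H$, so that $\sum_s\log h_s\leq2\log H$. For $i\leq H$ we have $\log i\leq\log h_0+\sum_{h_s\leq i}\log h_s$. With $c:=3+2\log h_0\geq4$ it follows that
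\[\Lambda\leq c\,d\log(en/d)+2\sum_sm_s\log h_s.\]

If $\Lambda\leq2c\,d\log(en/d)$ then \eqref{Egoal} holds by Theorem \ref{Tdepth}. So assume that this is not the case. Then
\begin{equation}\label{Emass}
\Lambda/4\leq\sum_sm_s\log h_s\leq2d\log H.
\end{equation}
In particular $H\geq h_0$. Comparing the two bounds on $\Lambda$ gives $n/d\leq H$. Thus
\begin{equation}\label{Ed}
\Lambda\geq8n/H\qquad\text{and}\qquad1/d\leq8\log H/\Lambda.
\end{equation}
If $H\geq n^{1/12}$ then \eqref{Egoal} follows from Theorem \ref{Tdepth} and \eqref{Ed}. So we may assume that $n\geq H^{12}$.

{\bf Step 2:} choosing the parameters. Let $K$ be maximal with $g_K\leq n/H^6$ and put $m:=g_K$. By \eqref{Eg} we have $p\leq K\leq n$ and $m\geq n/(3H^6)$. Define
\[c_s:=\max\{0,\lfloor m_s/m\rfloor-H^3\},\qquad u_s:=c_s-c_{s+1},\qquad t_s:=\lceil4\log n/\log h_s\rceil.\]
Note that $c_s=0$ if $h_s>H$, that $u_s\geq0$ and that $t_s\leq5\log n/\log h_s$ if $h_s\leq H$. By \eqref{Emass} and \eqref{Ed}
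\[m\sum_sc_s\log h_s\geq\frac\Lambda4-2m(H^3+1)\log H\geq\frac\Lambda4-\frac nH\geq\frac\Lambda8.\]
As $\log h_{s+1}=2\log h_s$, summation by parts gives $m\sum_su_s\log h_s\geq\Lambda/16$.

Let $N:=\lceil160\,n\log n/\Lambda\rceil$. If $t_s>N$ then $\log h_s\leq\Lambda/(32n)$. Since $m\sum_su_s\leq n$, these values of $s$ contribute at most $\Lambda/32$ to $m\sum_su_s\log h_s$. Therefore
\begin{equation}\label{Eenough}
m\sum_{s:\,t_s\leq N}\left\lfloor\frac{Nu_s}{t_s}\right\rfloor\geq\frac{Nm}{10\log n}\sum_{s:\,t_s\leq N}u_s\log h_s\geq\frac{N\Lambda}{320\log n}\geq\frac n2.
\end{equation}

{\bf Step 3:} distributing the tensor factors. Put $B:=\lfloor n/(2m)\rfloor$ and fix $B$ disjoint segments of $m$ letters among the first $n-2$ letters. By \eqref{Eenough} we can give each segment a \emph{type} $s$ with $t_s\leq N$, in such a way that at most $\lfloor Nu_s/t_s\rfloor$ segments have type $s$.

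For each $s$ write down the list $1,\ldots,N$ repeated $u_s$ times, and cut consecutive runs of length $t_s$ from it. In this way we assign to each segment of type $s$ a set of $t_s$ distinct factors of $(D^\mu)^{\otimes N}$. Each factor is assigned to at most $u_s$ segments of type $s$.

{\bf Step 4:} choosing composition factors. We treat the segments one at a time, in order of decreasing type. For each $1\leq i\leq N$ we keep track of a composition factor of a restriction of the $i$-th copy of $D^\mu$. It is the outer product of one irreducible module for each segment already treated to which $i$ is assigned, and of a module $D^{\nu^i}$ for all the remaining letters. If $b_i$ is the number of these segments, we require that
\[\tau_h(\nu^i)\geq\tau_h(\mu)-b_im\qquad\text{for all }h.\]
At the start $\nu^i=\mu$.

Suppose that the next segment has type $s$, and let $I$ be the set of factors assigned to it. For $i\in I$ we have $b_i<\sum_{s'\geq s}u_{s'}=c_s$, and so $\tau_{h_s}(\nu^i)>mH^3$. Also $h(\nu^i)\leq H$. Lemma \ref{Lfind} then gives $k_i\geq h_s$ such that every element of $\Phi_{k_i}$ of size $m$ labels a composition factor of the restriction of $D^{\nu^i}$ to our segment.

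Since $|I|=t_s$ and $K\leq n\leq h_s^{t_s/4}$, Theorem \ref{Tgrowth} gives $\al^i\in\Phi_{k_i}$ of size $m$ such that $S^{\ga_K}$ is a composition factor of $\bigotimes_{i\in I}D^{\al^i}$. For $i\in I$ we choose $D^{\al^i}$ on this segment and obtain the new $\nu^i$ from Lemma \ref{Ltail}(ii).

When all segments have been treated, restrict each $D^{\nu^i}$ further and choose any composition factor. This gives a composition factor of each copy of $D^\mu$ for the group $(\s_m)^B\times\s_{n-2-Bm}$. Their tensor product has a subquotient of the form required in Lemma \ref{Lfinish}. Here $Y_b$ is the product of the modules coming from the factors not assigned to the $b$-th segment. A twist by $\sgn$ can be absorbed into the $Y_b$, so $V^{\otimes N}$ has such a subquotient too.

{\bf Step 5:} conclusion. We have $n/4\leq Bm\leq n/2$ and $2B\leq3H^6$. By Lemma \ref{Lfinish} and \eqref{Ed}
\[N(V)\leq C_p\Big(N+\frac nd\log H\Big)\leq C_p\,\frac{n\big(\log n+(\log H)^2\big)}\Lambda.\]
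This is \eqref{Egoal}.

\section{Proof of Theorem \ref{T2}}\label{s8}

Part (i) is a special case of Theorem \ref{MT}.

For (iii) put $d:=d(V)$. By Lemma \ref{Lnorm} we have $\log\dim V\leq2d\log n$, so $R(V)\geq n/(4d)$. As $\log(en/d)\geq\eps\log n$, the claim follows from Theorem \ref{Tdepth}.

For (ii) we show that $N(V)\leq C_p\,n/h(\la)^2$ for every $\la$. We may assume that $n\geq60$ and that $\la$ is normalised. If $h(\la)<p+2$ the bound holds, since $N(V)\leq Cn$ by Theorem \ref{Tdepth}.

Otherwise put $K:=h(\la)-2\geq p$. Then $g_K\leq\tau_2(\la)\leq d(V)\leq n-2$. By Lemma \ref{Lcore} the restriction of $D^\la$ to $\s_{g_K}\times\s_{n-2-g_K}\leq\Sigma$ has a composition factor $(S^{\ga_K}\otimes Y_1)\boxtimes Y_0$ with $Y_1$ of dimension 1.

The same holds for $V$. Indeed $D^\la\da_G$ is either $V$ or the sum of $V$ and its conjugate by $(n-1,n)$, and this transposition centralises $\Sigma$. Lemma \ref{Lfinish} with $N=B=1$ now gives $N(V)\leq C_p\,n/g_K$, and the claim follows from \eqref{Eg}.

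\begin{thebibliography}{99}

\bibitem{BaK} A. Baranov, A. Kleshchev, Maximal ideals of modular group algebras of the finitary symmetric and alternating groups, \emph{Trans. Amer. Math. Soc.} {\bf 351} (1999).

\bibitem{BBS} C. Bessenrodt, C. Bowman, L. Sutton, Kronecker positivity and 2-modular representation theory, \emph{Trans. Amer. Math. Soc. Ser. B} {\bf 8} (2021).

\bibitem{BK} J. Brundan, A. Kleshchev, Modular Littlewood--Richardson coefficients, \emph{Math. Z.} {\bf 232} (1999).

\bibitem{BrKo} R.M. Bryant, L.G. Kov\'acs, Tensor products of representations of finite groups, \emph{Bull. London Math. Soc.} {\bf 4} (1972).

\bibitem{Co} K. Coulembier, Maximal ideals in the finitary symmetric group algebra in characteristic two, arXiv:2608.18782.

\bibitem{CEO} K. Coulembier, P. Etingof, V. Ostrik, Asymptotic properties of tensor powers in symmetric tensor categories, \emph{Pure Appl. Math. Q.} {\bf 20} (2024).

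\bibitem{D} S. Donkin, On tilting modules for algebraic groups, \emph{Math. Z.} {\bf 212} (1993).

\bibitem{HR} N. Harman, C. Ryba, A tensor-cube version of the Saxl conjecture, \emph{Algebr. Comb.} {\bf 6} (2023).

\bibitem{I} C. Ikenmeyer, The Saxl conjecture and the dominance order, \emph{Discrete Math.} {\bf 338} (2015).

\bibitem{J} G.D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{JK} G.D. James, A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{JP} G.D. James, M.H. Peel, Specht series for skew representations of symmetric groups, \emph{J. Algebra} {\bf 56} (1979).

\bibitem{Ka} G. Katona, On separating systems of a finite set, \emph{J. Combin. Theory} {\bf 1} (1966).

\bibitem{K} A. Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

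\bibitem{KL} M. Kua, K.J. Lim, Tensor powers of indecomposable modules for $F\mathfrak{S}_p$, arXiv:2607.16626.

\bibitem{LST1} M.W. Liebeck, A. Shalev, P.H. Tiep, On the diameters of McKay graphs for finite simple groups, \emph{Israel J. Math.} {\bf 241} (2021).

\bibitem{LST2} M.W. Liebeck, A. Shalev, P.H. Tiep, McKay graphs for alternating and classical groups, \emph{Trans. Amer. Math. Soc.} {\bf 374} (2021).

\bibitem{Ma} O. Mathieu, On the dimension of some modular irreducible representations of the symmetric group, \emph{Lett. Math. Phys.} {\bf 38} (1996).

\bibitem{Mor} L. Morotti, Irreducible tensor products for alternating groups in characteristic 2, arXiv preprint, 2021.

\bibitem{OA1} OpenAI, A cyclic polytabloid proof of Saxl's conjecture, preprint, 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, Universal tensor squares for symmetric groups, preprint, 2026, github.com/openai/math.

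\bibitem{Se} M. Sellke, Covering $\mathrm{Irrep}(S_n)$ with tensor products and powers, \emph{Math. Ann.} {\bf 388} (2024).

\end{thebibliography}

\end{document}
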